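\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The Eulerian transformation via Euler--Frobenius polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be the linear operator that sends $t^n$ to the Eulerian polynomial $A_n(t)$. Br\"and\'en and Jochemko proved that for $0<q\leq 1$ the zeros of $\A((t+q)^n)$ are real and strictly interlace those of $\A((t+q)^{n+1})$. We give a short proof that uses only Euler's series for $A_n(t)$ and the intermediate value theorem. The point is that, at any given negative number, these polynomials take the same values as a suitable sequence of Euler--Frobenius polynomials. The proof allows a different $q$ in each factor, and this leads to a short proof of Athanasiadis' theorem on $\A$ as well.
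\end{abstract}

\maketitle

\section{Introduction}

The \emph{Eulerian polynomials} $A_n(t)$ are determined by Euler's identity
\begin{equation}\label{eq:euler}
\sum_{k\geq 0}k^nt^k=\frac{A_n(t)}{(1-t)^{n+1}},
\end{equation}
where $0^0=1$. The first few are
\[
A_0=1,\qquad A_1=t,\qquad A_2=t+t^2,\qquad A_3=t+4t^2+t^3.
\]
Each $A_n$ is monic of degree $n$ with nonnegative coefficients, and $A_n(0)=0$ for $n\geq1$, see \cite[Section~1.4]{EC1}. Their real-rootedness goes back to Frobenius~\cite{Frobenius}. The \emph{Eulerian transformation} is the linear operator $\A:\R[t]\to\R[t]$ with $\A(t^n)=A_n(t)$. Brenti~\cite{Brenti} conjectured that $\A$ maps polynomials with only real nonpositive zeros to real-rooted polynomials. Br\"and\'en and Jochemko~\cite{BJ} showed that this is false in general. Their main positive result \cite[Theorem~4.4]{BJ} is the strict interlacing
\begin{equation}\label{eq:main}
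\A\left((t+q)^n\right)\prec\A\left((t+q)^{n+1}\right)\qquad\text{for all }n\geq0\text{ and }0<q\leq1 .
\end{equation}
For $q=1$ these are the \emph{binomial Eulerian polynomials} $\tilde A_n=\A((1+t)^n)$ of Postnikov \emph{et al.}~\cite{PRW}, which Haglund and Zhang~\cite{HZ} had shown to be real-rooted.

The proof of \eqref{eq:main} in \cite{BJ} builds on the method of \cite{HZ}. It passes from excedances to descents by a bijection, splits the polynomial into $n$ parts according to the first letter of a permutation, and checks that the resulting matrix recursion satisfies a general criterion for preserving interlacing sequences. With a finer splitting, Athanasiadis~\cite{Ath} proved the conjecture from \cite{BJ} that $\A(f)$ is real-rooted for every nonnegative combination $f$ of the polynomials $t^k(1+t)^{n-k}$. Further interlacing relations were found by Liu and Yan~\cite{LY}. Athanasiadis' theorem has been extended to totally nonnegative matrices by Br\"and\'en and Vecchi~\cite{BV}, and to cycle-weighted Eulerian polynomials by Ma~\cite{Ma}.

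In Section~\ref{sec:main} we prove \eqref{eq:main} without permutations, refinements or preserver theorems (Theorem~\ref{thm:main}). We compare
\[
\A\left((t+q)^n\right)=\sum_{j=0}^n\binom nj q^{n-j}A_j(t)
\qquad\text{with}\qquad
\sum_{j=0}^n\binom nj \bigl(r(1-t)\bigr)^{n-j}A_j(t).
\]
The polynomials on the right are the \emph{Euler--Frobenius polynomials}, and Frobenius' argument applies to them when $0<r<1$. Given $s<0$, the choice $r=q/(1-s)$ makes the two sequences agree at $t=s$. This suffices, because interlacing can be tested one point at a time. The two lemmas we use are classical, and we include their proofs. What is new, to our knowledge, is to let $r$ depend on the point being tested.

The proof of \eqref{eq:main} is complete at the end of Section~\ref{sec:main}. In Section~\ref{sec:zeros} we deduce Athanasiadis' theorem (Theorem~\ref{thm:cone} and Corollary~\ref{cor:sym}), and with it the other interlacing and unimodality theorems on $\A$ in \cite{BJ} (Corollaries~\ref{cor:pq} and~\ref{cor:sym}).

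\section{Real-rootedness and interlacing}\label{sec:main}

Let $f$ and $g$ be real-rooted polynomials with positive leading coefficients, such that $\deg g-\deg f\in\{0,1\}$. Denote the zeros of $f$ by $x_1\geq x_2\geq\cdots$ and those of $g$ by $y_1\geq y_2\geq\cdots$. We write $f\preceq g$, and say that $f$ \emph{interlaces} $g$, if
\[
y_1\geq x_1\geq y_2\geq x_2\geq\cdots,
\]
and we write $f\prec g$ if all these inequalities are strict. In particular, $f\prec g$ when $f$ is constant and $g$ is linear. The first lemma is the usual sign test for Sturm sequences, compare \cite{LW}.

\begin{lem}\label{lem:sign}
Let $f,g,h\in\R[t]$ have degrees $n-1,n,n+1$ and positive leading coefficients, and suppose that $f\prec g$.
\begin{itemize}
\item[(i)] We have $f(s)g'(s)>0$ at every zero $s$ of $g$.
\item[(ii)] If $f(s)h(s)<0$ at every zero $s$ of $g$, then $g\prec h$.
\end{itemize}
\end{lem}

\begin{proof}
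Let $s_1>\cdots>s_n$ be the zeros of $g$. Both $f(s_i)$ and $g'(s_i)$ have sign $(-1)^{i-1}$, which gives (i). In (ii), the signs of $h$ at $+\infty,s_1,\ldots,s_n,-\infty$ alternate, so $h$ has a zero between any two consecutive points of this list.
\end{proof}

Given real numbers $r_1,r_2,\ldots$, let
\begin{equation}\label{eq:E}
\begin{aligned}
E_n(t)&=(1-t)^{n+1}\sum_{k\geq0}(k+r_1)\cdots(k+r_n)\,t^k\\
&=\sum_{j=0}^n e_{n-j}(r_1,\ldots,r_n)\,(1-t)^{n-j}A_j(t),
\end{aligned}
\end{equation}
where $e_i$ is the $i$-th elementary symmetric polynomial. The second line follows by expanding the product in powers of $k$ and using \eqref{eq:euler}. When all $r_i$ are equal, these are the Euler--Frobenius polynomials. The proof of the next lemma is Frobenius' argument, see also \cite[Remark~A.2]{Janson} and \cite{KV}.

\begin{lem}\label{lem:frobenius}
Suppose that $0<r_i<1$ for all $i$. If $n\geq1$ and $s$ is a zero of $E_n$, then
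\[
E_{n-1}(s)E_{n+1}(s)<0 .
\]
\end{lem}

\begin{proof}
Applying $r_{n+1}+t\frac{d}{dt}$ to the series in \eqref{eq:E} gives
\begin{equation}\label{eq:rec}
E_{n+1}=\bigl(r_{n+1}+(n+1-r_{n+1})t\bigr)E_n+t(1-t)E_n' .
\end{equation}
The operator on the right sends $t^k$ to $(k+r_{n+1})t^k+(n+1-k-r_{n+1})t^{k+1}$. Since $E_0=1$, it follows that $E_n$ has degree $n$ and positive coefficients. In particular, $E_0\prec E_1$.

Suppose that $E_{n-1}\prec E_n$, and let $s$ be a zero of $E_n$. Then $s<0$, so by \eqref{eq:rec} and Lemma~\ref{lem:sign}(i),
\[
E_{n-1}(s)E_{n+1}(s)=s(1-s)\,E_{n-1}(s)E_n'(s)<0 .
\]
Hence $E_n\prec E_{n+1}$ by Lemma~\ref{lem:sign}(ii), and the induction continues.
\end{proof}

Taking all $\theta_i$ equal to $q$ in the following theorem gives \eqref{eq:main}.

\begin{thm}\label{thm:main}
Let $\theta_1,\theta_2,\ldots\in(0,1]$ and $P_n=\A\left((t+\theta_1)\cdots(t+\theta_n)\right)$. Then
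\[
P_n\prec P_{n+1}\qquad\text{for all }n\geq0 .
\]
In particular, the zeros of $P_n$ are real and simple.
\end{thm}

\begin{proof}
The polynomial $P_n=\sum_{j}e_{n-j}(\theta_1,\ldots,\theta_n)A_j$ is monic of degree $n$, has nonnegative coefficients, and satisfies $P_n(0)>0$. In particular, $P_0\prec P_1$.

Suppose that $P_{n-1}\prec P_n$, and let $s$ be a zero of $P_n$. Then $s<0$, so the numbers
\[
r_i=\frac{\theta_i}{1-s}
\]
lie in $(0,1)$. For these $r_i$, equation \eqref{eq:E} reads
\[
E_m(s)=\sum_{j=0}^m e_{m-j}(\theta_1,\ldots,\theta_m)A_j(s)=P_m(s)\qquad\text{for all }m\geq0 .
\]
Thus $s$ is a zero of $E_n$, and Lemma~\ref{lem:frobenius} gives $P_{n-1}(s)P_{n+1}(s)<0$. This holds at every zero $s$ of $P_n$, so $P_n\prec P_{n+1}$ by Lemma~\ref{lem:sign}(ii).
\end{proof}

\section{Location of the zeros}\label{sec:zeros}

We now vary the parameters in Theorem~\ref{thm:main}. The idea of combining monotonicity of the zeros with the symmetry of $A_n$ and $\tilde A_n$ comes from the proof of \cite[Theorem~4.5]{BJ}, and is also used in \cite{Ath}.

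Fix $n\geq1$, and for $\theta\in[0,1]^n$ let $P_\theta=\A\left((t+\theta_1)\cdots(t+\theta_n)\right)$. These polynomials are monic of degree $n$. By Theorem~\ref{thm:main} and continuity they are real-rooted, and their zeros $z_1(\theta)\geq\cdots\geq z_n(\theta)$ are continuous functions on $[0,1]^n$.

\begin{lem}\label{lem:monotone}
Each $z_i$ is weakly decreasing in every coordinate, and the function $q\mapsto z_i(q,\ldots,q)$ is strictly decreasing on $[0,1]$.
\end{lem}

\begin{proof}
Let $\theta,\theta'\in(0,1]^n$ differ only in the $j$-th coordinate, with $c=\theta_j'-\theta_j>0$. Then
\[
P_{\theta'}=P_\theta+c\,Q,\qquad\text{where}\quad Q=\A\Bigl(\prod_{k\neq j}(t+\theta_k)\Bigr).
\]
Theorem~\ref{thm:main}, with $\theta_j$ listed last, gives $Q\prec P_\theta$. Hence $P_{\theta'}$ has sign $(-1)^{i-1}$ at $z_i(\theta)$, and its signs at $z_1(\theta),\ldots,z_n(\theta),-\infty$ alternate. It follows that $z_i(\theta')<z_i(\theta)$ for all $i$. So $z_i$ is strictly decreasing in every coordinate on $(0,1]^n$, and both claims follow by continuity.
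\end{proof}

Let $\alpha_i=z_i(0,\ldots,0)$ and $\beta_i=z_i(1,\ldots,1)$ be the zeros of $A_n$ and $\tilde A_n$, respectively. By Lemma~\ref{lem:monotone},
\begin{equation}\label{eq:between}
\beta_i<\alpha_i\qquad\text{and}\qquad \beta_i\leq z_i(\theta)\leq\alpha_i\quad\text{for all }\theta\in[0,1]^n .
\end{equation}
For a polynomial $f$ of degree at most $n$, write $\I_n(f)=t^nf(1/t)$. We need the well-known symmetries
\begin{equation}\label{eq:symmetry}
\I_n(A_n)=A_n/t\qquad\text{and}\qquad\I_n(\tilde A_n)=\tilde A_n .
\end{equation}
Both can be read off by substituting $(1/t,tx)$ for $(t,x)$ in the generating functions
\[
\sum_{m\geq0}A_m(t)\frac{x^m}{m!}=\frac{(1-t)e^{tx}}{e^{tx}-te^x}
\qquad\text{and}\qquad
\sum_{m\geq0}\tilde A_m(t)\frac{x^m}{m!}=\frac{(1-t)e^{(1+t)x}}{e^{tx}-te^x}.
\]
The first of these is \cite[Proposition~1.4.5]{EC1}, and the second is the first multiplied by $e^x$.

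\begin{lem}\label{lem:gaps}
We have $0=\alpha_1>\beta_1>\alpha_2>\beta_2>\cdots>\alpha_n>\beta_n$, and the map $t\mapsto1/t$ reverses the list $\beta_1,\alpha_2,\beta_2,\ldots,\alpha_n,\beta_n$.
\end{lem}

\begin{proof}
By \eqref{eq:symmetry}, the zero $\alpha_1=0$ of $A_n$ is simple, and each of the lists $\alpha_2,\ldots,\alpha_n$ and $\beta_1,\ldots,\beta_n$ of negative numbers is permuted by $t\mapsto1/t$. This map is decreasing on $(-\infty,0)$, so it reverses both lists. For $1\leq i<n$ we then get from \eqref{eq:between} that
\[
\beta_i=1/\beta_{n+1-i}>1/\alpha_{n+1-i}=\alpha_{i+1}. \qedhere
\]
\end{proof}

The following theorem contains \cite[Conjecture~1]{BJ}, which was first proved by Athanasiadis \cite[Theorem~1.1]{Ath}.

\begin{thm}\label{thm:cone}
Let $g=\A\left(\sum_{k=0}^nc_kt^k(1+t)^{n-k}\right)$, where the $c_k$ are nonnegative and not all zero. Then $g$ has exactly one zero in each of the disjoint intervals $[\beta_i,\alpha_i]$, $1\leq i\leq n$. In particular, the zeros of $g$ are real and simple, and $\tilde A_n\preceq g\preceq A_n$.

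Moreover $\I_n(g)\preceq g$, and this interlacing is strict if $c_0>0$ and $c_n>0$.
\end{thm}

\begin{proof}
By \eqref{eq:between} and Lemma~\ref{lem:gaps}, every $P_\theta$ satisfies
\begin{equation}\label{eq:signs}
(-1)^{i-1}P_\theta(\alpha_i)\geq0\qquad\text{and}\qquad(-1)^{i}P_\theta(\beta_i)\geq0 .
\end{equation}
Since $g$ is a nonnegative combination of polynomials $P_\theta$ with $\theta\in\{0,1\}^n$, it satisfies the same inequalities. Hence $g$ has a zero in each $[\beta_i,\alpha_i]$, and it has no others because $\deg g=n$.

The zeros of $\I_n(g)$ are the reciprocals of the nonzero zeros of $g$. By Lemma~\ref{lem:gaps}, there is one in each interval $[\alpha_{i+1},\beta_i]$ with $1\leq i<n$, and one more in $(-\infty,\beta_n]$ if $g(0)\neq0$. Thus $\I_n(g)\preceq g$.

Finally, suppose that $c_0>0$ and $c_n>0$. The terms $c_0\tilde A_n$ and $c_nA_n$ of $g$ make the first and the second inequality in \eqref{eq:signs} strict for $g$, respectively. So the zeros of $g$ lie in the open intervals $(\beta_i,\alpha_i)$, and $\I_n(g)\prec g$.
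\end{proof}

As a consequence we recover \cite[Theorem~4.5]{BJ}.

\begin{cor}\label{cor:pq}
If $0\leq p<q\leq1$, then $\A((t+q)^n)\prec\A((t+p)^n)$. Furthermore, $\I_n(\A((t+p)^n))\preceq\A((t+p)^n)$ for all $0\leq p\leq1$, and this interlacing is strict if $0<p<1$.
\end{cor}

\begin{proof}
The $i$-th zeros of $\A((t+q)^n)$ and $\A((t+p)^n)$ both lie in $[\beta_i,\alpha_i]$, and the former is strictly smaller by Lemma~\ref{lem:monotone}. These intervals are disjoint, which proves the first claim. For the second, apply Theorem~\ref{thm:cone} to $(t+p)^n=\bigl((1-p)t+p(1+t)\bigr)^n$.
\end{proof}

\subsection{Symmetric decompositions}
A polynomial $g$ of degree at most $n$ can be written uniquely as $g=a+tb$ with $\I_n(a)=a$ and $\I_{n-1}(b)=b$. This is its \emph{symmetric decomposition}, and $b=(\I_n(g)-g)/(1-t)$. As usual, the zero polynomial counts as real-rooted, and it interlaces and is interlaced by every real-rooted polynomial.

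The next statement is \cite[Theorem~1.1(b)]{Ath}, and it contains \cite[Theorem~3.2 and Corollary~4.6]{BJ}. Its proof follows the link between the relations $\I_n(g)\preceq g$ and $b\preceq a$ that was found by Br\"and\'en and Solus~\cite{BS}.

\begin{cor}\label{cor:sym}
Let $g$ be as in Theorem~\ref{thm:cone}, with symmetric decomposition $g=a+tb$. Then $a$ and $b$ are real-rooted with nonnegative coefficients, and $b\preceq a$. In particular, $a$ and $b$ are unimodal, so the coefficients $g_0,\ldots,g_n$ of $g$ satisfy
\[
0\leq g_0\leq g_n\leq g_1\leq g_{n-1}\leq\cdots\leq g_{\lfloor (n+1)/2\rfloor}.
\]
\end{cor}

\begin{proof}
The conclusions are preserved under limits, so we may assume that $c_0>0$ and $c_n>0$. Then $g(0)>0$ and $\I_n(g)\prec g$. Let $s_1>\cdots>s_n$ be the zeros of $g$, which are negative. The number $b(s_i)=\I_n(g)(s_i)/(1-s_i)$ has sign $(-1)^{i-1}$. Hence $b$ has degree $n-1$, a positive leading coefficient, and a zero $w_i$ in each interval $(s_{i+1},s_i)$.

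Now $a(w_i)=g(w_i)$ has sign $(-1)^i$. Also $a(0)=g(0)>0$, and by symmetry this number is the coefficient of $t^n$ in $a$. So the signs of $a$ at $0,w_1,\ldots,w_{n-1},-\infty$ alternate. Thus $b\prec a$, and both polynomials have only negative zeros, hence positive coefficients.

By Newton's inequalities $a$ and $b$ are unimodal. The displayed inequalities follow, because the first term $g_0$ and the successive differences $g_n-g_0,\ g_1-g_n,\ldots$ are, alternately, the increments of the first halves of the coefficient sequences of $a$ and $b$.
\end{proof}

\end{document}
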